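\documentclass[a4paper,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,mathrsfs}
\swapnumbers
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Pro}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Exm}[Thm]{Example}
\newtheorem{Prb}[Thm]{Problem}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}
\renewcommand{\theequation}{\arabic{section}-\arabic{equation}}
\newcommand{\C}{\mathbb{C}}\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}\newcommand{\PP}{\mathbb{P}}
\newcommand{\g}{\mathfrak{g}}\newcommand{\OO}{\mathscr{O}}
\newcommand{\HH}{\mathscr{H}}\newcommand{\ZZ}{\mathscr{Z}}
\newcommand{\Gr}{\operatorname{Gr}}\newcommand{\IG}{\operatorname{IG}}
\newcommand{\Tr}{\operatorname{Tr}}\newcommand{\Ad}{\operatorname{Ad}}
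\renewcommand{\le}{\leqslant}\renewcommand{\ge}{\geqslant}

\begin{document}

\title{Inner and outer metrics of Schubert varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
A subset of a Riemannian manifold is Lipschitz normally embedded (LNE) if its
length metric is equivalent to the ambient one. We prove that all Schubert
varieties in Grassmannians, and in the other compact Hermitian symmetric
spaces, are LNE, and that this fails in other flag varieties, for instance in
the variety of complete flags in $\C^{10}$. The flag varieties of Picard number
one in which all Schubert varieties are LNE are determined, up to two series of
symplectic Grassmannians. Both the positive and the negative results come from
a metric characterization of multiplicity-free subvarieties: an irreducible
$X\subset G/P$ is multiplicity-free iff the length metrics of its translates
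$gX$, $g\in G$, are equicontinuous. In that case they are uniformly H\"older
with exponent $1/s$, where $s$ is the depth of $P$. As a special case, every
irreducible hypersurface in $\C^n$ of degree at most one in each variable is
LNE.
\end{abstract}
\subjclass[2020]{Primary 14M15, 51F30; Secondary 14B05, 14M12, 32D15.}
\keywords{Lipschitz normal embedding; Schubert variety; multiplicity-free
subvariety; determinantal variety; Hermitian symmetric space.}
\maketitle

\section{Introduction}

A subset $X$ of a Riemannian manifold carries the \emph{outer} metric $d$,
restricted from the manifold, and the \emph{inner} metric $d_X$, the infimum of
the lengths of paths in $X$. Following Birbrair and Mostowski \cite{BM}, $X$ is
called \emph{Lipschitz normally embedded} (LNE) if $d_X\le Cd$ for some constant
$C$. For singular complex varieties this property is usually hard to verify;
the survey \cite{FP} describes the subject and its open questions. Most is known
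about surfaces: minimal singularities are LNE \cite{NPP}, and so are certain
superisolated ones \cite{MP}. In arbitrary dimension there are necessary
conditions on the tangent cone, due to Fernandes and Sampaio \cite{FS}, and
positive results for generic varieties and conic singularities \cite{CGM}. The
main examples with complicated non-isolated singularities are sets of matrices.
Katz, Katz, Kerner and Liokumovich \cite{KKKL} proved that the singular matrices
form an LNE set. Kerner, Pedersen and Ruas \cite{KPR} extended this, among other
things, to general, symmetric and skew-symmetric matrices of bounded rank. These
determinantal varieties are affine pieces of very particular Schubert varieties,
so the next question is the following one.

\begin{Prb}\label{prb}
Are all Schubert varieties LNE? If not, in which flag varieties is this true?
\end{Prb}

To our knowledge, no answer was available even for Grassmannians. Let
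$\IG(k,2n)$ be the variety of isotropic $k$-planes in the symplectic space
$\C^{2n}$.

\begin{Thm}\label{thm:schubert}
\begin{enumerate}[\upshape(A)]
\item Every Schubert variety in a compact Hermitian symmetric space, in
particular in a Grassmannian, is LNE.
\item Let $E_\bullet$ be a complete flag in $\C^{10}$. The Schubert variety of
complete flags $F_\bullet$ such that
\begin{gather*}
\dim(F_3\cap E_6)\ge1,\qquad \dim(F_3\cap E_8)\ge2,\\
\dim(F_7\cap E_2)\ge1,\qquad \dim(F_7\cap E_4)\ge2
\end{gather*}
is not LNE.
\item Let $M$ be a flag variety of Picard number one, other than $\IG(3,2n)$ and
$\IG(n-1,2n)$ with $n\ge4$. Then the following statements are equivalent:
\begin{enumerate}[\upshape(i)]
\item all Schubert varieties in $M$ are LNE;
\item $M$ is a Hermitian symmetric space, or $\IG(2,2n)$, or $F_4/P_4$.
\end{enumerate}
\end{enumerate}
\end{Thm}

We do not decide the two series excluded in (C).

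All three parts are deduced from a theorem on arbitrary subvarieties of a flag
variety $M=G/P$. The homology class of a subvariety is a combination of Schubert
classes with nonnegative integer coefficients. Following Brion \cite{Br}, an
irreducible closed subvariety is \emph{multiplicity-free} if each coefficient is
$0$ or $1$. Brion showed that such varieties are normal and Cohen--Macaulay. We
show that his condition is equivalent to a metric one. Below, $s$ is the
\emph{depth} of $P$, that is, the nilpotency class of its unipotent radical, and
$D_r$ is the open ball of radius $r$ about the origin of the big cell
$V\cong\C^{\dim M}$.

\begin{Thm}\label{thm:main}
Let $X$ be an irreducible closed subvariety of $M=G/P$. Then the following
statements are equivalent:
\begin{enumerate}[\upshape(i)]
\item $X$ is multiplicity-free;
\item there is $C$ such that $d_{gX}(x,y)\le C\,d(x,y)^{1/s}$ for all $g\in G$
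and $x,y\in gX$;
\item for each $\varepsilon>0$ there is $\eta>0$ such that
$d_{gX}(x,y)<\varepsilon$ for all $g\in G$ and $x,y\in gX$ with $d(x,y)<\eta$;
\item there are $r\in(0,1)$ and $C\ge1$ such that, for all $g\in G$, every
bounded holomorphic function $f$ on $gX\cap D_1$ agrees on $gX\cap D_r$ with a
holomorphic function $F$ on $D_r$ satisfying $\sup|F|\le C\sup|f|$.
\end{enumerate}
The constants may be chosen common to all multiplicity-free subvarieties of $M$.
\end{Thm}

The compact Hermitian symmetric spaces are exactly the flag varieties which have
a presentation with $s=1$, and for them (ii) says that $X$ is LNE. For $s=2$ the
exponent $1/2$ cannot be improved in general, even for Schubert varieties
(Example~\ref{exm:sharp}). When $s=1$ the estimate also holds globally in the
Euclidean metric of the big cell. The case $M=(\PP^1)^n$ already gives a large
class of LNE varieties.

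\begin{Cor}\label{cor:affine}
Let $A\subset\C^n$ be an irreducible variety of dimension $k$. Suppose that each
projection of $A$ onto $k$ of the coordinates is either birational or not
dominant. Then $A$ is LNE, with a constant depending only on $n$.
\end{Cor}

This covers the zero set of any irreducible polynomial of degree at most one in
each variable, such as the permanent. It also covers the closure of the image of
a linear space under coordinatewise inversion. The parabola $y=x^2$, which is
not LNE, shows that projections of degree two cannot be admitted.

Section~2 proves the extension property (iv) by a compactness argument in the
Hilbert scheme. In Section~3 we rescale by the maximal torus of $G$ and complete
the proof of Theorem~\ref{thm:main}. Section~4 draws the positive conclusions,
including versions for real points and for unions of Schubert varieties.
Section~5 gives a cohomological obstruction to being LNE and finishes the proof
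of Theorem~\ref{thm:schubert}.

\subsection*{Notation and terminology}
$G$ is a connected complex semisimple group of adjoint type, and
$T\subset B\subset P\ne G$ are a maximal torus, a Borel subgroup and a parabolic
subgroup. The base point of $M=G/P$ is $o$. Schubert varieties are the closures
of the $B$-orbits in $M$. Their classes form a basis of $H_*(M,\mathbb Z)$ and
generate the cone of effective classes, so this basis does not depend on the
presentation of $M$ as $G/P$. Simple roots are numbered as in Bourbaki.

Let $t\mapsto\delta_t$ be the cocharacter of $T$ whose pairing with a simple
root is $0$ if the root belongs to the Levi factor of $P$, and $-1$ otherwise.
It grades the Lie algebra: $\g=\g_{-s}\oplus\dots\oplus\g_s$, where
$\Ad\delta_t=t^i$ on $\g_i$ and $\g_s\ne0$. We identify
$V=\g_1\oplus\dots\oplus\g_s$ with an open subset of $M$ by $v\mapsto\exp(v)o$.
Then $o=0$ and
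\[
\delta_t(v_1+\dots+v_s)=tv_1+\dots+t^sv_s .
\]

Fix a maximal compact subgroup $K\subset G$; it satisfies $G=KB$. We give $M$ a
$K$-invariant Riemannian metric, and $V$ a Hermitian norm for which the root
spaces are orthogonal. Being LNE does not depend on these choices. Fix
$\kappa\ge1$ such that the Euclidean and the Riemannian length of any path in
$\bar D_1$ differ at most by the factor $\kappa$. Then
\begin{equation}\label{eq:stay}
\text{a path starting in $D_{1/2}$, of Riemannian length $<\tfrac1{2\kappa}$,
stays in $D_1$.}
\end{equation}

We use Kleiman's theorem \cite{Kl} in the following form. If $Y,Y'\subset M$ are
closed algebraic sets of pure dimension, then for general $g\in G$ the
intersection $gY\cap Y'$ is proper and generically transverse, and each of its
components meets a prescribed dense open subset of $Y'$.

\section{Uniform extension of holomorphic functions}

Brion \cite[Theorem~1]{Br} proved that a multiplicity-free subvariety $X$ of $M$
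has a flat degeneration in $M$ to a reduced Cohen--Macaulay union $Y$ of
Schubert varieties. By the construction in \cite[\S4]{Br}, $Y$ is the union of
the Schubert varieties whose classes occur in $[X]$. We need the same regularity
for \emph{all} degenerations of $X$. It follows by a Borel fixed point argument,
of the kind used by Cartwright and Sturmfels \cite{CS} in products of projective
spaces.

\begin{Lem}\label{lem:hilb}
Let $X\subset M$ be multiplicity-free of dimension $k$, and let $\HH$ be the
connected component of the Hilbert scheme of $M$ which contains $X$. Every
$Z\in\HH$ is reduced and Cohen--Macaulay of pure dimension $k$. Only finitely
many components $\HH$ arise in this way.
\end{Lem}
\begin{proof}
The scheme $\HH$ is projective and $G$-stable, and it contains $Y$. There are
finitely many unions of Schubert varieties, which gives the last claim. The
Hilbert polynomial of $Z$ and the homology class of its $k$-dimensional cycle
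are constant on $\HH$.

Let $Z\in\HH$ be fixed by $B$. Its irreducible components are Schubert
varieties. Its $k$-cycle is homologous to $Y$ and Schubert classes are linearly
independent, so the support of $Z$ contains $Y$. Being reduced, $Y$ is a closed
subscheme of $Z$. The Hilbert polynomials are equal, so $Z=Y$.

The members of $\HH$ which are reduced and Cohen--Macaulay of pure dimension $k$
form a Zariski open set \cite[\S12.2]{EGA}, and this set is $G$-stable. Its
complement is projective, $B$-stable and without $B$-fixed points. By Borel's
fixed point theorem the complement is empty.
\end{proof}

The next result is a parametric form of the classical use of the discriminant as
a universal denominator.

\begin{Pro}\label{pro:ext}
Let $S$ be a reduced complex space and let $\ZZ\subset S\times V$ be a closed
complex subspace, flat over $S$. Assume that all nonempty fibres $Z_\sigma$ are
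reduced and Cohen--Macaulay of pure dimension $k$. Then for each $\sigma_0\in S$
there are a neighbourhood $S_0$ and constants $r\in(0,1)$, $C\ge1$ with the
following property. For $\sigma\in S_0$, every bounded holomorphic function $f$
on $Z_\sigma\cap D_1$ agrees on $Z_\sigma\cap D_r$ with a holomorphic function
$F$ on $D_r$ such that $\sup|F|\le C\sup|f|$.
\end{Pro}
\begin{proof}
If $0\notin Z_{\sigma_0}$, take $S_0\times D_r$ disjoint from $\ZZ$ and $F=0$.
Otherwise choose linear coordinates $(u,v)$ on $V$, with $u\in\C^k$, such that
$0$ is isolated in $Z_{\sigma_0}\cap\{u=0\}$. There are a neighbourhood $S_0$ of
$\sigma_0$ and polydiscs $U$, $W$ centred at $0$, with $U\times W\subset D_1$,
such that
\[
\varphi\colon\ZZ\cap(S_0\times U\times W)\to S_0\times U,\qquad
\varphi(\sigma,u,v)=(\sigma,u),
\]
is finite and has just one point over $(\sigma_0,0)$.

Consider the stalk of the coherent sheaf $\varphi_*\OO$ at $(\sigma_0,0)$. It is
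flat over $\OO_{S,\sigma_0}$. Modulo the maximal ideal of that ring it is
$\OO_{Z_{\sigma_0},0}$, which is Cohen--Macaulay of dimension $k$ and hence free
over $\OO_{\C^k,0}$. By the fibrewise criterion for flatness, the stalk is free
over $\OO_{S\times U,(\sigma_0,0)}$. By Nakayama's lemma it has a basis
$b_1,\dots,b_m$ consisting of polynomials in $v$. After shrinking $S_0$ and $U$,
this is a basis of $\varphi_*\OO$ on $S_0\times U$. Direct images under finite
maps commute with restriction to $\{\sigma\}\times U$. So for $\sigma\in S_0$
and $f$ as in the statement there are holomorphic functions $a_j$ on $U$ with
\begin{equation}\label{eq:expand}
f=\sum_{j=1}^m a_j(u)\,b_j(v)\qquad\text{on }Z_\sigma\cap(U\times W).
\end{equation}

We have to bound the $a_j$. The trace $\Tr h$ of multiplication by a function
$h$ is the sum of the values of $h$ at the $m$ points of a fibre of $\varphi$,
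counted with multiplicities. Thus $|\Tr h|\le m\sup|h|$. Put
$\Delta=\det[\Tr(b_ib_j)]$, a holomorphic function on $S_0\times U$. Cramer's
rule, applied to $\sum_j\Tr(b_ib_j)a_j=\Tr(b_if)$, gives
\begin{equation}\label{eq:cramer}
|\Delta(\sigma,u)\,a_j(u)|\le C_1\sup|f|\qquad(u\in U),
\end{equation}
with $C_1$ independent of $\sigma$ and $f$.

Since $Z_{\sigma_0}$ is reduced, a general fibre of $\varphi$ over
$\{\sigma_0\}\times U$ consists of $m$ distinct points. Hence
$\Delta(\sigma_0,\cdot)\not\equiv0$, and there is $e\in U$ such that
$\Delta(\sigma_0,\zeta e)\ne0$ whenever $|\zeta|=1$. Shrinking $S_0$ again, we
find $c>0$ and a neighbourhood $U'$ of $0$ such that, for $\sigma\in S_0$ and
$u\in U'$,
\[
u+\zeta e\in U\quad(|\zeta|\le1),\qquad
|\Delta(\sigma,u+\zeta e)|\ge c\quad(|\zeta|=1).
\]
By \eqref{eq:cramer} and the maximum principle in $\zeta$, we get
$|a_j|\le c^{-1}C_1\sup|f|$ on $U'$. Take $r$ with $D_r\subset U'\times W$ and
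let $F$ be the right-hand side of \eqref{eq:expand}.
\end{proof}

\begin{Cor}\label{cor:ext}
All multiplicity-free subvarieties of $M$ satisfy condition \textup{(iv)} of
Theorem~\ref{thm:main}, with the same $r$ and $C$.
\end{Cor}
\begin{proof}
Let $S$ be the union of the components in Lemma~\ref{lem:hilb}, with the reduced
structure. It is compact and contains every translate of every multiplicity-free
subvariety. Apply Proposition~\ref{pro:ext} to the part of the universal family
lying in $S\times V$, and cover $S$ by finitely many of the sets $S_0$.
\end{proof}

\section{Inner metrics of translates}

The conditions of Theorem~\ref{thm:main} are linked through a topological
property at one fixed scale.

\begin{Def}
A closed algebraic set $Y\subset M$ is \emph{uniformly connected}, with radius
$r\in(0,1)$, if for every $g\in G$ any two points of $gY\cap D_r$ lie in the
same connected component of $gY\cap D_1$.
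\end{Def}

To pass from connectedness to lengths we use the uniform bound on geodesic
diameters; see \cite{DK} or \cite[Chapter~4]{YC}. It says that for all $n$ and
$q$ there is $L$ with the following property. If $A$ is the intersection of the
closed unit ball of $\R^n$ with the common zero set of some polynomials of
degree at most $q$, then any two points of a connected component of $A$ are
joined in $A$ by a path of length at most $L$.

Degrees of subvarieties of $M$ refer to a fixed projective embedding.

\begin{Pro}\label{pro:holder}
Let $X\subset M$ be irreducible and uniformly connected with radius $r$. Then
condition \textup{(ii)} of Theorem~\ref{thm:main} holds. If $s=1$, the sets
$gX\cap V$ are moreover LNE for the Euclidean metric. The constants depend on
$X$ only through $r$ and $\deg X$.
\end{Pro}
\begin{proof}
The variety $gX$ is a set-theoretic intersection of hypersurfaces of degree
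$\deg X$, and the embedding of $V$ in the projective space is given by
polynomials. So $gX\cap V$ is defined by polynomials of bounded degree, and we
obtain $L$ such that, for every $g\in G$,
\begin{equation}\label{eq:L}
\begin{array}{c}
\text{any two points of $gX\cap D_r$ are joined in $gX\cap\bar D_1$}\\
\text{by a path of Euclidean length at most $L$.}
\end{array}
\end{equation}

Put $\rho_0=r/(2\kappa)$. Let $Z$ be a translate of $X$, let $x,y\in Z$ be
distinct, and put $\rho=d(x,y)$. Suppose first that $\rho\le\rho_0$. After
applying an element of $K$ we have $x=o$. By \eqref{eq:stay}, $y\in D_1$ and
$|y|\le\kappa\rho$. For $t=(\rho/\rho_0)^{1/s}\le1$ we get
\[
|\delta_{1/t}\,y|\le t^{-s}\kappa\rho=r/2 .
\]
Join $0$ to $\delta_{1/t}\,y$ in $\delta_{1/t}Z$ as in \eqref{eq:L}, and apply
$\delta_t$, whose norm on $V$ is at most $t$. The resulting path lies in
$Z\cap\bar D_1$ and shows that
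\[
d_Z(x,y)\le\kappa L\,(\rho/\rho_0)^{1/s}.
\]

Now let $\rho>\rho_0$. Cover $M$ by open sets of diameter at most $\rho_0$, and
let $\nu$ be their number. Since $Z$ is connected, $x$ and $y$ are joined by a
chain in $Z$ of at most $\nu$ steps of size at most $\rho_0$. Thus
$d_Z(x,y)\le\nu\kappa L\le\nu\kappa L(\rho/\rho_0)^{1/s}$. This proves (ii).

If $s=1$, then $V$ is an abelian Lie algebra, so all translations and dilations
of $V$ are induced by $G$. Given distinct $x,y\in gX\cap V$, translate $x$ to
$0$ and dilate by $r/(2|x-y|)$. Then \eqref{eq:L} provides a path in $gX\cap V$
from $x$ to $y$ of length at most $2L|x-y|/r$.
\end{proof}

In the converse statement we allow reducible sets, as needed in Section~5. The
proof works for any norm on $V$.

\begin{Pro}\label{pro:converse}
If a closed algebraic set $Y\subset M$ of pure dimension is uniformly connected,
then all Schubert coefficients of $[Y]$ are $0$ or $1$.
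\end{Pro}
\begin{proof}
Suppose that the class of $\overline{Bwo}$ has coefficient $m\ge2$, where $w$
lies in the normalizer of $T$. Write $V=V'\oplus V''$, where $V'$ is the sum of
the root spaces in $V$ whose roots $\beta$ satisfy $w\beta>0$, and $V''$ is the
sum of the others. Then $wV'$ is the cell $Bwo$ and $wV''$ is the opposite cell
$B^-wo$. The closures of the opposite cells give the basis dual to the Schubert
basis. By Kleiman's theorem, some translate $Z$ of $Y$ therefore meets $V''$
transversally in $m$ smooth points. Let $p\ne q$ be two of them.

Near $p$ the set $Z$ is the graph $\Gamma$ of a holomorphic map $U\to V''$,
where $U$ is an open neighbourhood of $0$ in $V'$. This graph is open in $Z$ and
closed in $U\times V''$. It contains $p$ but not $q$.

Choose a cocharacter $\mu$ of $T$ which is positive on the roots $\beta$ with
$w\beta>0$. It acts linearly on $V$, with positive weights on $V'$ and negative
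weights on $V''$. For large $t>0$ we have $D_1\subset\mu(t)(U\times V'')$. Hence
$\mu(t)\Gamma\cap D_1$ is open and closed in $\mu(t)Z\cap D_1$, and it separates
$\mu(t)p$ from $\mu(t)q$. Both points tend to $0$ as $t\to\infty$, so $Y$ is not
uniformly connected.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Corollary~\ref{cor:ext} shows that (i) implies (iv).

Assume (iv) and put $r'=r/(8C)$. Let $x,y\in gX\cap D_{r'}$, and let $f$ be the
indicator function of the connected component of $x$ in $gX\cap D_1$. It is
locally constant, hence holomorphic. By the Schwarz lemma the corresponding $F$
satisfies $|F(z)-F(0)|\le2C|z|/r$. So $|f(x)-f(y)|\le1/2$, and $f(y)=1$. Thus
$X$ is uniformly connected with radius $r'$, and Proposition~\ref{pro:holder}
gives (ii). The constants are common to all multiplicity-free subvarieties,
because these have bounded degree.

Clearly (ii) implies (iii). Assume (iii), take the $\eta$ which corresponds to
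$\varepsilon=1/(2\kappa)$, and put $r=\min\{1/2,\eta/(2\kappa)\}$. Any two points
of $gX\cap D_r$ are at distance less than $\eta$. By \eqref{eq:stay} they are
joined in $gX\cap D_1$. So $X$ is uniformly connected, and
Proposition~\ref{pro:converse} gives (i).
\end{proof}

\section{Hermitian symmetric spaces}

\begin{proof}[Proof of Theorem~\ref{thm:schubert}\textup{(A)}]
Present the space as $G/P$ with $s=1$. Schubert varieties, taken with respect to
any presentation, are multiplicity-free. Apply Theorem~\ref{thm:main}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:affine}]
Take $M=(\PP^1)^n$, so that $s=1$ and $V=\C^n$. The Schubert coefficients of the
closure $\bar A$ are the degrees of the projections of $A$ onto $k$ of the
coordinates. So $\bar A$ is multiplicity-free. By the proof of
Theorem~\ref{thm:main} it is uniformly connected, with a radius depending only
on $n$. Now use the second assertion of Proposition~\ref{pro:holder}.
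\end{proof}

Theorem~\ref{thm:main} also applies to some flag varieties of depth two, through
their embeddings in Hermitian symmetric spaces.

\begin{Pro}\label{pro:sections}
All Schubert varieties in $\IG(2,2n)$ and in $F_4/P_4$ are LNE.
\end{Pro}
\begin{proof}
These varieties $M$ are hyperplane sections of $M'=\Gr(2,2n)$ and $M'=E_6/P_1$
respectively, in the minimal embeddings; see \cite{LM}. Write $M'=G'/P'$. Then
$G$ is the identity component of the fixed group of the diagram automorphism of
$G'$. The sum $\mu$ of the fundamental coweights of $G'$ is a regular dominant
cocharacter for both $G$ and $G'$. In both $M$ and $M'$ the Schubert cells are
the sets $\{x:\lim_{t\to0}\mu(t)x=p\}$, where $p$ is fixed by $\mu$. So each
cell of $M$ is the intersection of $M$ with a cell of $M'$. Consequently, a
Schubert variety $X\subset M$ is an irreducible component of $X'\cap M$ for some
Schubert variety $X'\subset M'$.

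Either $X=X'$, or $X$ is a component of a proper hyperplane section of $X'$. As
$M'$ is minuscule, Chevalley's formula shows that the class of such a section
has all Schubert coefficients at most $1$. Each of its components has
nonnegative coefficients. Thus in both cases $X$ is multiplicity-free in $M'$,
and it is LNE in $M'$ by Theorem~\ref{thm:main}. Finally, $M$ is a compact
connected submanifold of $M'$, so the two ambient metrics are equivalent on $X$.
\end{proof}

For Schubert varieties in depth one there is also a direct argument, independent
of Section~2. It extends to unions and to real points. Take the real form of $G$
in which $T$ is split, and let $\F$ be $\R$ or $\C$.

\begin{Pro}\label{pro:real}
Let $s=1$ and let $X$ be any union of Schubert varieties. The sets
$gX\cap V(\F)$, $g\in G(\F)$, are LNE for the Euclidean metric, with a common
constant.
\end{Pro}
\begin{proof}
By the Bruhat decomposition over $\F$ we may write $g=qwb$, where $b\in B(\F)$,
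$w\in G(\F)$ normalizes $T$, and $q$ is an $\F$-point of the parabolic subgroup
opposite to $P$. The closed set $wX\cap V(\F)$ is stable under the dilations
$\delta_t$, $t>0$, and $q$ acts on $V(\F)$ by an affine map. Hence
$gX\cap V(\F)$ is empty or star-shaped.

Fix $g$ and take $R\ge2$ so that $\bar D_R$ contains a centre of this
star-shaped set, if the set is nonempty. For $h\in G(\F)$ near the identity we
have $h^{-1}\bar D_1\subset D_2$, and $h$ maps $\bar D_R$ into $V$ with Lipschitz
constant at most $2$. Any two points of $hgX\cap V(\F)\cap\bar D_1$ are then
joined in $hgX\cap V(\F)$ by the image of two segments, of total length at most
$8R$.

The translate $gX$ depends only on the image of $g$ in the compact space
$G(\F)/B(\F)$. So there is one $L$ such that, for all $g$, any two points of
$gX\cap V(\F)\cap\bar D_1$ are joined in $gX\cap V(\F)$ by a path of length at
most $L$. A translation and a dilation bring any two distinct points $x,y$ to
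$0$ and a unit vector. Scaling back gives a path of length at most $L|x-y|$.
\end{proof}

\begin{Exm}
Let $p\ge p_1\ge\dots\ge p_l$ and $q_1\le\dots\le q_l\le q$. Consider the real or
complex $p\times q$ matrices whose upper left $p_i\times q_i$ block has rank at
most $r_i$ for each $i$. Passing to graphs turns these rank bounds into Schubert
conditions in $\Gr(q,p+q)$ with respect to one coordinate flag. So all such
one-sided ladder determinantal varieties, and all unions of them for a fixed
ladder, are LNE. The case $l=1$ is proved in \cite{KPR}.
\end{Exm}

\section{Flag varieties of higher depth}

Let $H\subset G$ be the connected subgroup with Lie algebra
$\g_{-s}\oplus\g_0\oplus\g_s$. It is reductive, being the identity component of
the centralizer of $\delta_\zeta$ for $\zeta=e^{2\pi i/s}$. The group $H\cap P$
is parabolic in $H$. Hence the orbit
\[
N=Ho\subset M
\]
is a flag variety of the adjoint group of $H$, of depth one and with big cell
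$\g_s$.

\begin{Thm}\label{thm:obstruction}
If a Schubert variety $X\subset M$ is LNE, then the restriction of its
cohomology class to $N$ has all Schubert coefficients equal to $0$ or $1$.
\end{Thm}
\begin{proof}
We use a weighted version of the rescaling argument which Fernandes and Sampaio
\cite{FS} applied to tangent cones. Let $d_X\le Cd$. Since $G=KB$, every
translate of $X$ is a $K$-translate, so it is LNE with the same constant. Put
$C'=2C\kappa^2$.

Fix $g\in G$ and distinct $x,y\in gX\cap\g_s$. For small $t>0$ the points $t^sx$
and $t^sy$ lie in $\delta_tgX\cap D_{1/2}$. They are joined in $\delta_tgX$ by a
path $\gamma_t$ of Riemannian length at most $2C\kappa t^s|x-y|$. By
\eqref{eq:stay}, for small $t$ this path lies in $D_1$, so its Euclidean length
is at most $C't^s|x-y|$.

The path $\delta_{1/t}\gamma_t$ joins $x$ to $y$ in $gX\cap V$ and has length at
most $C'|x-y|$. Its projection to $\g_1\oplus\dots\oplus\g_{s-1}$ starts at $0$
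and has length at most $C't|x-y|$. Parametrize these paths on $[0,1]$ with
constant speed and let $t\to0$. By the Arzel\`a--Ascoli theorem a subsequence
converges to a path from $x$ to $y$ in $gX\cap\g_s$, of length at most
$C'|x-y|$.

Now take a general $g$ and put $Y=gX\cap N$. By Kleiman's theorem, $Y$ is empty
or of pure dimension, and its class in $N$ is the restriction of the class of
$X$. For $h\in H$ we have $hY\cap\g_s=hgX\cap\g_s$. The previous paragraph,
applied to $hg$, shows that $Y$ is uniformly connected in $N$ with radius
$1/(1+2C')$. Proposition~\ref{pro:converse}, applied in $N$, completes the
proof.
\end{proof}

We compute the restriction in three cases. For a simple root $\alpha$ outside
the Levi factor of $P$, let $X_\alpha\subset M$ be the Schubert divisor whose
class corresponds to the fundamental weight $\omega_\alpha$.

\begin{Cor}\label{cor:divisor}
Let $G$ be simple, with highest root $\theta$. If
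$\langle\omega_\alpha,\theta^\vee\rangle\ge2$, then $X_\alpha$ is not LNE.
\end{Cor}
\begin{proof}
Let $w$ be the longest element of the Weyl group of $\g_0$ and put
$\gamma=w\theta$. The root spaces of $\theta$ and $\gamma$ lie in $\g_{-s}$. If
$\beta$ is a positive root of $\g_0$, then $\gamma-\beta=w(\theta-w\beta)$ is not
a root, because $-w\beta$ is positive. So $\gamma$ is not a sum of two positive
roots of $H$, that is, it is a simple root of $H$. The orbit of $o$ under the
rank one subgroup attached to $\gamma$ is therefore a Schubert curve of $N$. The
degree of $X_\alpha$ on this curve is
$\langle\omega_\alpha,\gamma^\vee\rangle=\langle\omega_\alpha,\theta^\vee\rangle$,
since $w$ fixes $\omega_\alpha$. This degree is a Schubert coefficient of the
restricted class, and Theorem~\ref{thm:obstruction} applies.
\end{proof}

\begin{Cor}\label{cor:typeA}
Let $a,c\ge3$, $b\ge4$ and $n=a+b+c$. In the variety of flags
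$F\subset F'\subset\C^n$ of dimensions $a$ and $a+b$, impose the Schubert
condition of shape $(2,1)$ on both $F$ and $F'$, with respect to the same
complete flag. The resulting Schubert variety is not LNE.
\end{Cor}
\begin{proof}
Let $u$ and $v$ be the Grassmannian permutations of shape $(2,1)$ with descents
at $a$ and $a+b$. They move only the elements of $[a-1,a+2]$ and
$[a+b-1,a+b+2]$ respectively, and these intervals are disjoint. Hence $uv$ is
the least upper bound of $u$ and $v$ in the Bruhat order, and the two conditions
define the Schubert variety of codimension six indexed by $uv$. Its Schubert
polynomial is the product of those of $u$ and $v$ \cite[Chapter~IV]{Mac}. So its
class is $s_{21}(F^*)\,s_{21}(F'^*)$, a product of Schur polynomials in the
Chern roots of the dual tautological bundles.

Write $\C^n=\C^a\oplus\C^b\oplus\C^c$. Then $N$ consists of the flags
$\Sigma\subset\Sigma\oplus\C^b$ with $\Sigma\subset\C^a\oplus\C^c$, so
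$N=\Gr(a,a+c)$. On $N$ the bundles $F$ and $F'$ have the same Chern classes, and
the class restricts to $\sigma_{21}^2$. By the Littlewood--Richardson rule this
contains $\sigma_{321}$ with coefficient $2$. The class $\sigma_{321}$ is nonzero
because $a,c\ge3$.
\end{proof}

\begin{Cor}\label{cor:typeC}
If $4\le k\le n-2$, then $\IG(k,2n)$ contains a Schubert variety which is not
LNE.
\end{Cor}
\begin{proof}
Let $c_i$ be the Chern classes of the universal quotient bundle. By the
Giambelli formula of Buch, Kresch and Tamvakis \cite[Theorem~1]{BKT}, the
Schubert class indexed by a partition $\lambda$ equals
$\det[c_{\lambda_i+j-i}]$ whenever $\lambda_i+\lambda_j\le2(n-k)+j-i$ for all
$i<j$. This holds for $\lambda=(3,2,1)$, because $n-k\ge2$.

Here $N$ is the Lagrangian Grassmannian of a symplectic subspace of dimension
$2k$, and the $c_i$ restrict to its special Schubert classes. By Pragacz's
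theorem \cite{Pr}, $H^*(N)$ is a quotient of the ring of Schur $Q$-functions:
$Q_\mu$ is sent to the Schubert class $\sigma_\mu$ if $\mu_1\le k$, and to $0$
otherwise. Write $q_i=Q_{(i)}$. Using $q_1^2=2q_2$ and
$q_3^2=2q_2q_4-2q_1q_5+2q_6$, one finds
\begin{align*}
\det[q_{\lambda_i+j-i}]&=q_1q_2q_3-4q_2q_4+3q_1q_5-2q_6,\\
Q_{321}&=q_1q_2q_3-6q_2q_4+6q_1q_5-4q_6,\\
Q_{42}&=q_2q_4-2q_1q_5+2q_6,\\
Q_{51}&=q_1q_5-2q_6 .
\end{align*}
So the determinant equals $Q_{321}+2Q_{42}+Q_{51}$. As $k\ge4$, the class
$\sigma_{42}$ is nonzero, and Theorem~\ref{thm:obstruction} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:schubert}\textup{(B)} and \textup{(C)}]
The variety in (B) is $\pi^{-1}(X)$, where $X$ is the variety of
Corollary~\ref{cor:typeA} with $(a,b,c)=(3,4,3)$ and $\pi(F_\bullet)=(F_3,F_7)$.
Choose metrics for which $\pi$ is a Riemannian submersion. Any two points of $X$
have lifts at the same distance from each other, and $\pi$ does not increase
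lengths. So if $\pi^{-1}(X)$ were LNE, then $X$ would be LNE too. This proves
(B).

In (C), (ii) implies (i) by part (A) and Proposition~\ref{pro:sections}. Assume
(i), and write $M=G/P_j$ with $G$ simple. Corollary~\ref{cor:divisor} gives
$\langle\omega_j,\theta^\vee\rangle=1$. The nodes $j$ with this property are:
\[
\begin{array}{c|cccccccc}
\text{type}&A_n&B_n&C_n&D_n&E_6&E_7&F_4&G_2\\ \hline
j&\text{all}&1,\,n&\text{all}&1,\,n-1,\,n&1,\,6&7&4&1
\end{array}
\]
Recall that $B_n/P_n$ is a spinor variety, $C_n/P_1$ is a projective space and
$G_2/P_1$ is a quadric. So all varieties in the table are Hermitian symmetric,
except $F_4/P_4$ and $\IG(k,2n)$ with $1<k<n$. Corollary~\ref{cor:typeC} rules
out $4\le k\le n-2$. The hypothesis on $M$ then leaves only $k=2$.
\end{proof}

We close with the example showing that the exponent in Theorem~\ref{thm:main} is
optimal in depth two.

\begin{Exm}\label{exm:sharp}
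Let $M$ be the variety of isotropic $2$-planes for the quadratic form
\[
2x_1x_{n-1}+2x_2x_n+x_3^2+\dots+x_{n-2}^2,\qquad n\ge7 .
\]
Here $s=2$. The big cell consists of the row spaces of the matrices
\[
\bigl(\,I_2\ \big|\ A\ \big|\ \tau J-\tfrac12AA^{\mathsf T}\,\bigr),\qquad
A\in\C^{2\times(n-4)},\quad\tau\in\C,\quad
J=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.
\]
The Schubert divisor $X$ is given by the vanishing of the determinant of the
last block, that is, by $4\tau^2+\det(AA^{\mathsf T})=0$.

Fix $A_0$ with $A_0A_0^{\mathsf T}=I_2$, and $c>0$ such that
$\det(AA^{\mathsf T})\ne0$ whenever $|A-A_0|<c$. For $t>0$, the part of $X$ over
the ball $|A-tA_0|<ct$ consists of two disjoint sheets. The points
$(tA_0,\pm it^2/2)$ lie on different sheets. As $t\to0$, their outer distance is
$O(t^2)$, while their inner distance is at least a constant times $t$. Hence no
estimate $d_X\le Cd^{\,\beta}$ holds with $\beta>1/2$.
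\end{Exm}

\begin{thebibliography}{99}

\bibitem{BM} L. Birbrair and T. Mostowski, \textit{Normal embeddings of
semialgebraic sets}, Michigan Math. J. \textbf{47} (2000), 125--132.

\bibitem{Br} M. Brion, \textit{Multiplicity-free subvarieties of flag
varieties}, Contemp. Math. \textbf{331} (2003), 13--23; arXiv:math/0211028.

\bibitem{BKT} A.S. Buch, A. Kresch and H. Tamvakis, \textit{A Giambelli formula
for isotropic Grassmannians}, Selecta Math. \textbf{23} (2017), 869--914;
arXiv:0811.2781.

\bibitem{CS} D. Cartwright and B. Sturmfels, \textit{The Hilbert scheme of the
diagonal in a product of projective spaces}, Int. Math. Res. Not. (2010), no.~9,
1741--1771.

\bibitem{CGM} A. Costa, V. Grandjean and M. Michalska, \textit{Global Lipschitz
geometry of conic singular sub-manifolds with applications to algebraic sets},
arXiv:2306.14854.

\bibitem{DK} D. D'Acunto and K. Kurdyka, \textit{Bounds for gradient
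trajectories and geodesic diameter of real algebraic sets}, Bull. London Math.
Soc. \textbf{38} (2006), 951--965.

\bibitem{FP} L. Fantini and A. Pichon, \textit{On Lipschitz normally embedded
singularities}, in: Handbook of Geometry and Topology of Singularities IV,
Springer, 2023, 497--519.

\bibitem{FS} A. Fernandes and J.E. Sampaio, \textit{Tangent cones of Lipschitz
normally embedded sets are Lipschitz normally embedded} (appendix by A. Pichon
and W.D. Neumann), Int. Math. Res. Not. (2019), no.~15, 4880--4897.

\bibitem{EGA} A. Grothendieck, \textit{\'El\'ements de g\'eom\'etrie
alg\'ebrique IV, troisi\`eme partie}, Publ. Math. IH\'ES \textbf{28} (1966).

\bibitem{KKKL} K.U. Katz, M.G. Katz, D. Kerner and Y. Liokumovich,
\textit{Determinantal variety and normal embedding}, J. Topol. Anal.
\textbf{10} (2018), 27--34.

\bibitem{KPR} D. Kerner, H.M. Pedersen and M.A.S. Ruas, \textit{Lipschitz normal
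embeddings in the space of matrices}, Math. Z. \textbf{290} (2018), 485--507.

\bibitem{Kl} S.L. Kleiman, \textit{The transversality of a general translate},
Compositio Math. \textbf{28} (1974), 287--297.

\bibitem{LM} J.M. Landsberg and L. Manivel, \textit{On the projective geometry
of rational homogeneous varieties}, Comment. Math. Helv. \textbf{78} (2003),
65--100.

\bibitem{Mac} I.G. Macdonald, \textit{Notes on Schubert Polynomials}, LaCIM,
Universit\'e du Qu\'ebec \`a Montr\'eal, 1991.

\bibitem{MP} F. Misev and A. Pichon, \textit{Lipschitz normal embedding among
superisolated singularities}, arXiv:1810.10179.

\bibitem{NPP} W.D. Neumann, H.M. Pedersen and A. Pichon, \textit{Minimal surface
singularities are Lipschitz normally embedded}, J. London Math. Soc.
\textbf{101} (2020), 641--658.

\bibitem{Pr} P. Pragacz, \textit{Algebro-geometric applications of Schur $S$-
and $Q$-polynomials}, in: Topics in Invariant Theory, Lecture Notes in Math.
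\textbf{1478}, Springer, 1991, 130--191.

\bibitem{YC} Y. Yomdin and G. Comte, \textit{Tame Geometry with Application in
Smooth Analysis}, Lecture Notes in Math. \textbf{1834}, Springer, 2004.

\end{thebibliography}

\end{document}
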